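\documentclass[aps,prd,amssymb]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\def\ep{\varepsilon}
\def\vp{\varphi}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\E{\mathbb{E}}

\title{Fokker-Planck equations for the Brownian motion in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy Brownian particle in a gas of light particles is described by the Boltzmann equation in an arbitrary gravitational field. We derive a Fokker-Planck equation that holds to all post-Newtonian orders, for any velocity of the particle and without assuming equilibrium of the gas. Its mean values are proved to differ from those of the Boltzmann equation by $O(\ep^2)$, where $\ep$ is the ratio of a typical gas particle energy to the Brownian rest energy. For a gas in equilibrium the dependence of the friction coefficient on the gravitational potentials is found exactly, and it corrects the known post-Newtonian expressions. Furthermore: (i) no Fokker-Planck equation with smooth coefficients improves the order $\ep^2$, and those with a Maxwell-J\"uttner equilibrium have an error at least of order $\ep$; (ii) a regularized equation, consisting of two local second-order equations, has the exact equilibrium, an H-theorem and an error $O(\ep^2)$; (iii) in a gravitational well the error bounds hold for exponentially long times, and in a confining field the regularized equation is accurate for all times.
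\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The kinetic theory of Brownian motion goes back to Rayleigh, to Green \cite{Green}, and to Wang-Chang and Uhlenbeck \cite{WCU}, who reduced the Boltzmann equation of a heavy particle to a Fokker-Planck equation. Chac\'on-Acosta and Kremer \cite{CAK} extended this reduction to a slow particle in a relativistic gas in flat space-time, and also gave a covariant equation for grazing collisions in a simple gas. Kremer \cite{Kre} included gravity in the first post-Newtonian approximation and gave the friction coefficient up to the second. His derivation requires weak fields, a gas in equilibrium and thermal Brownian velocities, and it has no error estimate. The restriction on the velocity matters in a gravitational field. At a given friction time the thermal velocity of a particle decreases with its mass, but its velocity of fall does not.

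Relativistic Brownian motion has also been described by stochastic models in flat \cite{DH} and curved \cite{Deb,CWZ} space-time. There the friction is an input, and the Einstein relation is usually imposed in order to obtain the Maxwell-J\"uttner equilibrium. It is known from heavy-quark transport that the coefficients computed from the collisions \cite{Sve} violate this relation at finite velocity \cite{MT}. Rajagopal, Scheihing-Hitschfeld and Wiedemann \cite{RSW} showed that equilibrium is restored by a symmetry involving all moments of the momentum transfer. Recent approaches, all in flat space-time, therefore keep its non-Gaussian distribution \cite{RSW2,DS} or add a Metropolis step to the Langevin dynamics \cite{MH}.

The aim of this work is to obtain differential equations for the Brownian motion in full general relativity and to determine their accuracy.

We start from the exact collision kinematics in the rest frame of the Brownian particle and expand only in its inverse mass $\ep$. This gives the Fokker-Planck equation (\ref{FP}), whose weak-field limit corrects the potential terms of \cite{Kre}. We prove that its error is $O(\ep^2)$, and that a Fokker-Planck equation cannot combine this accuracy with the exact equilibrium. The regularized equation (\ref{reg}) has both properties and needs only the friction and diffusion coefficients.

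The moment expansion is that of Kramers and Moyal, and its conflict with the exact equilibrium is familiar for master equations \cite{HGTT}. The regularization adapts an idea of Rosenau \cite{Ros}, which Toscani \cite{Tos} applied to the classical Fokker-Planck equation. The new point is a choice of coefficients that reproduces the velocity-dependent friction and diffusion while keeping detailed balance. The error analysis uses methods developed for diffusion approximations of Markov processes \cite{EK} and for their validity over long times \cite{Feng,Pro}.

The Boltzmann equation and the assumptions are stated in Section \ref{sec2}, and the two Fokker-Planck equations are derived in Section \ref{sec3}. Section \ref{sec4} treats the stability of the motion in a gravitational well. It is needed in Section \ref{sec5}, where the error bounds are proved. Section \ref{sec6} contains the conclusions.

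\section{Basic equations}\label{sec2}

We use the signature $(+,-,-,-)$ and set $c=k=1$. Energies are measured in units of a typical energy of the gas particles, so that $\ep=1/m_B$, where $m_B$ is the Brownian mass. The metric is smooth, and the coordinates $(t,\mathbf x)$ are such that the surfaces of constant $t$ are spacelike. The state of a Brownian particle is $z=(\mathbf x,\mathbf u)\in\mathbb R^6$, where $\mathbf u$ collects the spatial components of its four-velocity $u^\mu$ in a fixed smooth orthonormal frame.

The gas particles have mass $m_G\geq0$ and momentum $p^\mu$. The Brownian particles are so dilute that the metric and the distribution function $f_G$ of the gas can be regarded as given. Their distribution function $f$ then obeys \cite{CK}
\begin{equation}\label{Bol}
\X f\equiv u^\mu\frac{\partial f}{\partial x^\mu}-\Gamma^i_{\mu\nu}u^\mu u^\nu\frac{\partial f}{\partial u^i}
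=\frac1{m_B}\int(f'f_G'-ff_G)\,F\,\sigma\,d\Omega\,\sqrt{-g}\,\frac{d^3p}{p_0}.
\end{equation}
Here $F$ is the invariant flux, $\sigma$ the differential cross section, and $d\Omega$ the element of solid angle in the center-of-mass frame, where the scattering angle is $\chi$.

At each event the four-velocities form a hyperboloid, with volume element $d\varpi=\sqrt{-g}\,d^3u/u_0$ and covariant derivative $\nabla_a$. The indices $a,b$ refer to the rest frame of the particle, obtained from the fixed frame by a pure boost. If the four-velocities are written in this frame as $(\sqrt{1+y^2},\mathbf y)$, the metric of the hyperboloid is $\delta_{ab}-y_ay_b/(1+y^2)$. Hence at $\mathbf y=0$ the operators $\nabla_a$ and $\nabla_a\nabla_b$ are ordinary derivatives with respect to $\mathbf y$.

In the rest frame a gas particle has momentum $(E,p\,\mathbf n)$ with $|\mathbf n|=1$, and $F=m_Bp$. The Brownian limit is $\ep\to0$ with
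\begin{equation}
\sigma=m_B\,s(p,\chi),
\end{equation}
where $s$, $f_G$ and the metric are fixed. The friction time then stays finite, while the number of collisions in this time grows as $1/\ep$. We make two assumptions.
\begin{enumerate}
\item[(A1)] The function $s\geq0$ is not zero almost everywhere, and $p\int s\,d\Omega\leq C(1+p)^r$ for some $C,r\geq0$.
\item[(A2)] As a function of $(t,z)$ and of the rest-frame momentum, $f_G$ is positive and is smooth in $(t,z)$. On each compact set of $(t,z)$, it and each of these derivatives are bounded by $Ce^{-\beta E}$ for some $C,\beta>0$.
\end{enumerate}
Hard spheres in a Maxwell-J\"uttner gas satisfy both.

Let $\Delta=1+2\ep E+\ep^2m_G^2$. The momentum of each particle in the center-of-mass frame is $p/\sqrt\Delta$, and the Lorentz factor of this frame is $(1+\ep E)/\sqrt\Delta$. In this frame the momentum transfer is purely spatial. Transforming it to the rest frame gives the four-velocity after the collision,
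\begin{equation}\label{kin}
u'=\big(\sqrt{1+\ep^2q^2},\ \ep\mathbf q\big),\qquad
\mathbf q=p(1-\cos\chi)\frac{1+\ep E}{\Delta}\,\mathbf n+\frac{p\sin\chi}{\sqrt\Delta}\,\mathbf e,
\end{equation}
where $\mathbf e$ is the unit vector orthogonal to $\mathbf n$ fixed by the azimuthal angle.

For a normalized distribution the mean value of a function $\vp(z)$ is $\langle\vp\rangle_t=\int\vp f\,u^0\sqrt{-g}\,d^3x\,d\varpi$. The transfer equation of (\ref{Bol}) reads $d\langle\vp\rangle/dt=\langle L_B\vp\rangle$, with
\begin{equation}\label{LB}
L_B\vp=\frac1{u^0}\bigg\{\X\vp+\frac1\ep\int\big[\vp(\mathbf x,\mathbf u')-\vp(\mathbf x,\mathbf u)\big]d\nu\bigg\},
\qquad d\nu=f_G\,\frac pE\,s\,d^3p\,d\Omega .
\end{equation}

We write $\|\vp\|_0$ for the supremum of $|\vp|$, $[\vp]$ for the sum of the suprema of its derivatives of orders one to three, and $\|\vp\|=\|\vp\|_0+[\vp]$. From now on $\ep$ is sufficiently small, and $C$ and $\delta$ are positive constants that may change from line to line. They depend on the metric, the gas, $s$ and the compact set of states considered, but not on $\ep$ or $\vp$.

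\section{General relativistic equations for the Brownian particle}\label{sec3}

\subsection{Arbitrary state of the gas}

Let $\mathbf q_0$ be the value of $\mathbf q$ at $\ep=0$. From $1+2\ep E\leq\Delta\leq(1+\ep E)^2$ we obtain
\begin{equation}\label{qb}
|\mathbf q|\leq2p,\qquad|\mathbf q-\mathbf q_0|\leq2\ep Ep,\qquad
\Big|\frac{1+\ep E}\Delta-(1-\ep E)\Big|\leq2\ep^2E^2 .
\end{equation}
Taylor's formula in the coordinates $\mathbf y$ gives
\begin{equation}\label{tay}
\vp(\mathbf x,\mathbf u')-\vp(\mathbf x,\mathbf u)=\ep q^a\nabla_a\vp+\frac{\ep^2}2q^aq^b\nabla_a\nabla_b\vp+O(\ep^3p^3[\vp]).
\end{equation}
The azimuthal averages of $e^a$ and $e^ae^b$ are $0$ and $(\delta^{ab}-n^an^b)/2$. We introduce $s_1=\int(1-\cos\chi)s\,d\Omega$ and $s_2=\int\sin^2\chi\,s\,d\Omega$, so that $2s_1-s_2=\int(1-\cos\chi)^2s\,d\Omega$, and define
\begin{eqnarray}\label{A}
A^a&=&A_0^a+\ep A_1^a=\int f_G\,\frac{p^2}E(1-\ep E)\,s_1n^a\,d^3p,\\
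\label{Dab}
D^{ab}&=&\frac12\int f_G\,\frac{p^3}E\Big[(2s_1-s_2)n^an^b+\frac{s_2}2(\delta^{ab}-n^an^b)\Big]d^3p .
\end{eqnarray}
By (A1) and (A2) these coefficients are smooth and $D^{ab}$ is positive definite. Insertion of (\ref{qb}) and (\ref{tay}) into (\ref{LB}) yields, on compact sets,
\begin{equation}\label{cons}
|(L_B-L_F)\vp|\leq C\ep^2[\vp],\qquad L_F=\frac1{u^0}\big(\X+A^a\nabla_a+\ep D^{ab}\nabla_a\nabla_b\big).
\end{equation}
The operator $L_F$ belongs to the Fokker-Planck equation
\begin{equation}\label{FP}
\X f=-\nabla_a(A^af)+\ep\nabla_a\nabla_b(D^{ab}f).
\end{equation}
No expansion in the gravitational field, the temperature or the velocity has been made. The term $\ep A_1^a$ describes the recoil of the Brownian particle and is needed for the order $\ep^2$ in (\ref{cons}).

\subsection{Gas in equilibrium}

By a gas in equilibrium we mean the following situation. The metric is stationary,
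\begin{equation}\label{met}
ds^2=N^2(dt-\alpha_idx^i)^2-\mathsf h_{ij}dx^idx^j ,
\end{equation}
with $N>0$, and the gas has the four-velocity $\mathcal U=\partial_t/N$ and the distribution function
\begin{equation}\label{MJ}
f_G=\mathcal C\,e^{-\mathcal U_\mu p^\mu/T},\qquad
\mathcal C=\frac{n_G}{4\pi m_G^2TK_2(\zeta_G)},\qquad\zeta_G=\frac{m_G}T .
\end{equation}
Here $n_G$ and $T$ are the proper density and temperature. According to the laws of Tolman and Klein \cite{CK}, $T_0=NT$ and $\mathcal C$ are constants.

In the rest frame of the particle $\mathcal U=(\gamma,-\mathbf w)$, with $w^2=\gamma^2-1$. Evaluating $\gamma=\mathcal U_\mu u^\mu$ in the coordinates $\mathbf y$ gives $\nabla_a\gamma=w_a$ and $\nabla_aw_b=\gamma\delta_{ab}$. Let $\xi=pw/T$ and $\hat{\mathbf w}=\mathbf w/w$. The averages over the direction $\mathbf n$ are
\begin{equation}
\overline{n^ae^{-\xi\,\mathbf n\cdot\hat{\mathbf w}}}=-i_1\hat w^a,\qquad
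\overline{n^an^be^{-\xi\,\mathbf n\cdot\hat{\mathbf w}}}=\frac{i_1}\xi\,\delta^{ab}+i_2\,\hat w^a\hat w^b,
\end{equation}
where $i_l=i_l(\xi)$ are the modified spherical Bessel functions of the first kind. With the abbreviation
\begin{equation}
I\{G\}=4\pi\mathcal C\int_0^\infty\frac{p^5}E\,e^{-\gamma E/T}\,G\,dp
\end{equation}
the friction vector becomes
\begin{equation}\label{eta}
A^a=-(\eta-\ep\eta_1)w^a,\qquad\eta=\frac1TI\Big\{s_1\frac{i_1}\xi\Big\},\qquad\eta_1=\frac1TI\Big\{Es_1\frac{i_1}\xi\Big\}.
\end{equation}
The eigenvalues of $D^{ab}$ along and across $\mathbf w$ are
\begin{equation}\label{DD}
D_\parallel=T\eta+\frac12I\{(2s_1-s_2)\,i_2\},\qquad D_\perp=T\eta+\frac14I\{s_2\,i_2\}.
\end{equation}

Since $i_2>0$ for $\xi>0$, we have $D_\parallel>T\eta$ whenever $w\neq0$. Thus the Einstein relation fails at every nonzero velocity, for every cross section. For isotropic scattering $s_2=2s_1/3$, and it is replaced by
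\begin{equation}\label{Ein}
4D_\perp-D_\parallel=3T\eta ,
\end{equation}
which holds for all velocities and temperatures and any energy dependence of the cross section.

For hard spheres $\sigma=\mathsf d^2/4$ and $s_1=\pi\mathsf d^2/m_B$. The value $\eta_0$ of $\eta$ at $w=0$ is then
\begin{equation}\label{eta0}
\eta_0=\frac{32\pi^2}3\frac{\mathcal C\,\mathsf d^2}{m_B}\,T^4(\zeta_G^2+3\zeta_G+3)e^{-\zeta_G},
\end{equation}
which is the flat-space coefficient of \cite{CAK}. With $T=T_0/N$ and $\zeta_G=Nm_G/T_0$, Eq.~(\ref{eta0}) gives its exact dependence on the gravitational field. The expansions $i_1/\xi=1/3+\xi^2/30+\dots$ and $i_2=\xi^2/15+\dots$ give, up to terms of order $w^4$,
\begin{equation}\label{vel}
\frac\eta{\eta_0}=1+\frac{\Xi w^2}{10},\quad
\frac{D_\perp}{T\eta_0}=1+\frac{3\Xi w^2}{10},\quad
\frac{D_\parallel}{T\eta_0}=1+\frac{9\Xi w^2}{10},\quad
\Xi=\frac{\zeta_G^3+6\zeta_G^2+15\zeta_G+15}{\zeta_G^2+3\zeta_G+3}.
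\end{equation}
At $w=0$ the recoil term is $\ep\eta_1=\eta_0\Xi/\zeta_B$, where $\zeta_B=m_B/T$. It is of the same order as the $1/\zeta_B$ corrections retained in \cite{Kre}, so the two must be kept together.

For a massless gas the integrals are elementary at every velocity:
\begin{equation}\label{ml}
\eta=\frac{4\pi\mathsf d^2n_GT}{m_B}\gamma,\qquad D_\perp=T\eta\gamma^2,\qquad D_\parallel=T\eta(4\gamma^2-3).
\end{equation}

\subsection{Post-Newtonian limit}

To lowest order in the coordinate velocity $v^i$ we have $w^2=\mathsf h_{ij}v^iv^j/N^2$, and the proper time is $d\tau=Ndt$. For a slow particle without recoil, the collision term of (\ref{FP}) per unit coordinate time is therefore
\begin{equation}\label{slow}
\Big(\frac{\partial f}{\partial t}\Big)_{\rm coll}=N\eta_0\frac{\partial}{\partial v^i}\Big[v^if+\frac T{m_B}N^2\mathsf h^{ij}\frac{\partial f}{\partial v^j}\Big].
\end{equation}
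At given $n_G$ and $T$, the friction per unit proper time is $\eta_0$ and contains no gravitational potential. The friction per unit coordinate time is $N\eta_0$.

We restore $c$ and $k$ and use the post-Newtonian metric of \cite{Kre}, where $N^2=1-2U/c^2+2(U^2-2\Phi)/c^4$. Then $N^2\mathsf h^{ij}=(1-4U/c^2)\delta^{ij}$ to first order, and for hard spheres
\begin{equation}\label{PN}
N\eta_0=\frac83\frac{n_G\mathsf d^2}{m_B}\sqrt{2\pi m_GkT}
\bigg\{1+\Big[\frac9{8\zeta_G}-\frac U{c^2}\Big]
+\Big[\frac9{128\zeta_G^2}-\frac{9U}{8\zeta_Gc^2}+\frac{U^2-4\Phi}{2c^4}\Big]+\dots\bigg\}.
\end{equation}

The terms without potentials agree with \cite{WCU,CAK,Kre}. The coefficient of \cite{Kre} also contains $-2U/c^2$ at first order, and terms such as $-86U^2/c^4$ and $\Psi_{kk}/3c^4$ at second order, so it agrees with neither $\eta_0$ nor $N\eta_0$. It appears in an equation whose left-hand side is the derivative with respect to proper time, and so it should equal $\eta_0$. There is an independent check of this conclusion. A constant $U$ can be removed by rescaling $t$ and $\mathbf x$, so at given $n_G$ and $T$ it cannot change a rate measured by the clock of the particle.

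\subsection{Regularized equation}\label{secreg}

For a gas in equilibrium the Boltzmann equation has the stationary solution
\begin{equation}
f_E=e^{-\gamma/\ep T}=e^{-H/\ep T_0},\qquad H=N\gamma ,
\end{equation}
because the energy $H$ is conserved along geodesics and $f_E'f_G'=f_Ef_G$. If $f_E$ is inserted into an equation of the form (\ref{FP}), the terms of order $1/\ep$ give the condition
\begin{equation}\label{cond}
A^aw_a+\frac1TD^{ab}w_aw_b=0\qquad\hbox{at }\ep=0 .
\end{equation}
This is $D_\parallel=T\eta$, which contradicts (\ref{DD}). We now use the positive excess $D_\parallel-T\eta$ to construct an equation that does admit $f_E$.

Define
\begin{equation}\label{Lam}
\Lambda=\frac{\eta^2w^2}{D_\parallel-T\eta},\qquad\varsigma=\frac{D_\perp-T\eta}{w^2},\qquad
\D_0^{ab}=D^{ab}-\frac{\eta^2}\Lambda w^aw^b=D_\perp\delta^{ab}-\varsigma w^aw^b .
\end{equation}
The functions $i_1/\xi$ and $i_2/\xi^2$ are positive and are entire in $\xi^2$. Hence $\Lambda$ and $\varsigma$ are smooth and $\Lambda>0$, also at $w=0$. The tensor $\D_0^{ab}$ is positive definite, with eigenvalues $T\eta,D_\perp,D_\perp$. We set $\D^{ab}=e^{\ep\mu}\D_0^{ab}$, where
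\begin{equation}\label{mu}
\mu\eta=\frac{\partial D_\perp}{\partial\gamma}-w^2\frac{\partial\varsigma}{\partial\gamma}-4\gamma\varsigma
+\eta w^2\frac{\partial}{\partial\gamma}\Big(\frac\eta\Lambda\Big)+\frac{\gamma\eta^2}\Lambda-\eta_1 .
\end{equation}
Because $\nabla_aw_b=\gamma\delta_{ab}$, this definition is equivalent to
\begin{equation}\label{mu2}
\nabla_a\D_0^{ab}-\mu\eta w^b+\eta w^a\nabla_a\Big(\frac{\eta w^b}\Lambda\Big)=\eta_1w^b .
\end{equation}

The regularized Fokker-Planck equation is the pair of equations
\begin{equation}\label{reg}
\X f=\nabla_a\Big[\D^{ab}\Big(\ep\nabla_b\bar f+\frac{w_b}T\bar f\Big)\Big]=\frac\Lambda\ep(\bar f-f).
\end{equation}
The second equality is an elliptic equation in the velocity, which determines the auxiliary function $\bar f$ from $f$. For the massless gas (\ref{ml}) one finds $\Lambda/\ep=\pi\mathsf d^2n_G\gamma$, the true collision frequency. To avoid conditions at infinity, we join $\D^{ab}$ and $\Lambda$ smoothly to $\delta^{ab}$ and $1$ outside an arbitrarily large compact region of phase space. All trajectories and wells considered below lie inside this region.

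Put $f=f_Eh$, $\bar f=f_E\psi$ and $S\psi=\ep f_E^{-1}\nabla_a(f_E\D^{ab}\nabla_b\psi)$. Then (\ref{reg}) reads
\begin{equation}
\X h=S\psi,\qquad\psi=Rh,\qquad R=\Big(1-\frac\ep\Lambda S\Big)^{-1}.
\end{equation}
The operator $S$ generates a diffusion on the hyperboloid, which has an inward drift at large $\gamma$ and does not explode. For bounded $h$, the function $Rh$ is the mean value of $h$ when this diffusion is stopped at the rate $\Lambda/\ep$. Thus $R$ preserves positivity, $R1=1$, and $R$ is symmetric with the weight $\Lambda f_E$.

It follows that (\ref{reg}) conserves the number of particles, preserves positivity and satisfies detailed balance with respect to $f_E$. Writing $\ln h=\ln\psi-\ln(\psi/h)$ and integrating by parts gives the H-theorem
\begin{equation}
\Big(\int u^\mu f\ln\frac f{f_E}\,d\varpi\Big)_{;\mu}
=-\int f_E\Big[\frac\ep\psi\,\D^{ab}\nabla_a\psi\nabla_b\psi+\frac\Lambda\ep(\psi-h)\ln\frac\psi h\Big]d\varpi\leq0 .
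\end{equation}

The mean values evolve with the operator $L_R=[\X+(\Lambda/\ep)(R-1)]/u^0$. On smooth functions of compact support we have the identity
\begin{equation}\label{res}
\frac\Lambda\ep(R-1)=S+\ep S\Lambda^{-1}S+\ep^2\Lambda R(\Lambda^{-1}S)^3 .
\end{equation}
Since $R$ does not increase the supremum, the last term is $O(\ep^2)$. From $\D_0^{ab}w_b=T\eta w^a$ we obtain
\begin{equation}
S=-\eta w^a\nabla_a+\ep\big[\D_0^{ab}\nabla_a\nabla_b+(\nabla_a\D_0^{ab}-\mu\eta w^b)\nabla_b\big]+O(\ep^2).
\end{equation}
The second term of (\ref{res}) adds $\ep\,\eta w^a\nabla_a(\Lambda^{-1}\eta w^b\nabla_b)+O(\ep^2)$. By (\ref{Lam}) and (\ref{mu2}) the sum is $A^a\nabla_a+\ep D^{ab}\nabla_a\nabla_b+O(\ep^2)$. Therefore
\begin{equation}\label{consR}
|(L_R-L_F)\vp|\leq C\ep^2\|\vp\|_{C^6}.
\end{equation}

\section{Linear stability analysis in a gravitational well}\label{sec4}

In the coordinates $z$ the operator $L_F$ has the form
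\begin{equation}\label{LFz}
L_F=Y\cdot\partial+\ep\Big(Y_1\cdot\partial+\frac12\Sigma\Sigma^T:\partial\partial\Big),
\end{equation}
where $Y$, $Y_1$ and $\Sigma$ are smooth, the last because $D^{ab}$ is positive definite. The limiting equation $dz/dt=Y$ describes geodesic motion with the additional acceleration $A_0^a$.

Let the gas be in equilibrium. We call a well a compact connected component of a set $\{N\leq H_1\}$ in which $N$ has only one critical point $\mathbf x_*$, this being a nondegenerate minimum. The well may be arbitrarily deep. We denote by $\K$ the compact set of states with $\mathbf x$ in the well and $H\leq H_1$, and by $z_*$ the state at $\mathbf x_*$ with $\mathbf w=0$.

Along the limiting motion
\begin{equation}
\frac{dH}{d\tau}=NA_0^aw_a=-N\eta w^2\leq0 .
\end{equation}
Since $N\leq H$, the motion stays in $\K$. By LaSalle's invariance principle it approaches the set of trajectories on which $w$ vanishes identically. Such a trajectory is both a geodesic and a world line of the gas. The acceleration of these world lines is the gradient of $\ln N$, so the only one is $z_*$. Hence every trajectory in $\K$ converges to $z_*$.

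To linearize the motion we choose coordinates with $\mathsf h_{ij}(\mathbf x_*)=\delta_{ij}$. Up to second order in the velocity, the geodesic Lagrangian of (\ref{met}) is $-N+N\alpha_iv^i+\mathsf h_{ij}v^iv^j/2N$. After the friction is added, the displacement $\mathbf r=\mathbf x-\mathbf x_*$ obeys
\begin{equation}
\frac{d^2\mathbf r}{d\tau^2}+(\eta_0+\mathsf B)\frac{d\mathbf r}{d\tau}+\mathsf K\mathbf r=0,\qquad
\mathsf B_{ij}=N(\partial_j\alpha_i-\partial_i\alpha_j),\qquad\mathsf K_{ij}=\frac{\partial_i\partial_jN}N ,
\end{equation}
with all coefficients evaluated at $\mathbf x_*$. For $\mathbf r=\bar{\mathbf r}\,e^{-i\omega\tau}$ the dispersion relation is
\begin{equation}
\det\big[\omega^2+i\omega(\eta_0+\mathsf B)-\mathsf K\big]=0 .
\end{equation}

Take $|\bar{\mathbf r}|=1$. The number $\kappa=\bar{\mathbf r}^\dagger\mathsf K\bar{\mathbf r}$ is positive, so $\omega\neq0$, and $\bar{\mathbf r}^\dagger\mathsf B\bar{\mathbf r}$ is imaginary. We multiply the mode equation by $\bar{\mathbf r}^\dagger/\omega$ and take the imaginary part, which gives
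\begin{equation}\label{stab}
{\rm Im}\,\omega=-\frac{\eta_0|\omega|^2}{|\omega|^2+\kappa}<0 .
\end{equation}
All modes decay, whatever the rotation of the gas and the dragging of inertial frames.

\section{Accuracy of the Fokker-Planck equations}\label{sec5}

The solutions of (\ref{Bol}), (\ref{FP}) and (\ref{reg}) are the distributions of Markov processes $Z_t$ with generators $L_X$, where $X=B,F,R$. The case $X=R$ always refers to a gas in equilibrium. A particle that leaves the coordinate domain or reaches infinite velocity is discarded. We denote by $\langle\vp\rangle^X_t$ the mean values for a common initial state $z_0$. The upper bounds extend to initial distributions by averaging.

We use Dynkin's formula \cite{EK}. It states that the mean change of a function $G(t,Z_t)$, up to the exit time from a compact region, is the mean time integral of $(\partial_t+L_X)G$.

\subsection{Size of the jumps}

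For $X=B,R$ the collision part of $L_X\vp$ has the form $\int[\vp(z')-\vp(z)]J(dz')$ with a positive measure $J$. Let $\ell=\min(|z'-z|,1)$. We show that on compact sets
\begin{equation}\label{J}
\int e^{\delta\ell/\ep}J(dz')\leq\frac C\ep,\qquad
|(L_X-L_F)\vp|\leq C\ep^2[\vp]+Ce^{-\delta/\ep}\|\vp\|_0 .
\end{equation}
For $X=B$ the first bound follows from $\ell\leq C\ep p$ and (A1), (A2), and the second from (\ref{cons}).

For $X=R$ choose a smooth nondecreasing function $\Theta(\rho)$ that equals $\rho$ for $\rho\leq1$ and is constant for $\rho\geq2$. Put
\begin{equation}
\Psi(z')=\exp\Big[\frac\delta\ep\,\Theta\big(\sqrt{\ep^2+|z'-z|^2}\,\big)\Big]\geq e^{\delta\ell/\ep}.
\end{equation}
The first and second derivatives of $\Theta$ with respect to $z'$ are bounded by $C$ and $C/\ep$. Hence $(\ep/\Lambda)S\Psi\leq C(\delta+\delta^2)\Psi\leq\Psi/2$ for small $\delta$. This means $\Psi\leq2(1-\ep S/\Lambda)\Psi$, and applying the positive operator $R$ gives $R\Psi\leq2\Psi$. At $z'=z$ this is the first bound.

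For the second bound write $\vp=\vp(z)+P+\varrho$. Here $P$ consists of the linear and quadratic Taylor terms at $z$, multiplied by a fixed cutoff that equals one near $z$ and vanishes outside the unit ball about $z$. By (\ref{consR}) the contribution of $P$ is at most $C\ep^2[\vp]$. The remainder satisfies $\X\varrho=L_F\varrho=0$ at $z$. It is bounded by $C[\vp]\ell^3$ in the unit ball and by $2\|\vp\|_0$ outside. The first bound gives $\int\ell^3J(dz')\leq C\ep^2$, and it shows that the rate of jumps out of the ball is at most $C\ep^{-1}e^{-\delta/\ep}$. This proves (\ref{J}).

\subsection{Finite times}

Let $\bar z(t)$ be a limiting trajectory for $0\leq t\leq t_1$, and let $t_e$ be the time at which $Z_t$ leaves a thin tube $|z-\bar z(t)|<r_0$. Take a function $V$ that is smooth and bounded together with its derivatives, equals $e^{-\lambda_1t}|z-\bar z(t)|^2$ in the tube, and is at least $e^{-\lambda_1t}r_0^2$ outside. For large $\lambda_1$ we have in the tube
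\begin{equation}\label{V}
(\partial_t+Y\cdot\partial)V\leq-\delta V,\qquad|\partial V|^2\leq4V .
\end{equation}

Put $W=e^{\theta V/\ep}$ with a small constant $\theta>0$. A jump changes $V$ by at most $|\partial V|\ell+C\ell^2\leq C\ell$. Using $e^x-1\leq x+x^2e^{|x|}/2$ and (\ref{J}), we find in the tube
\begin{eqnarray}\nonumber
\frac{(\partial_t+L_X)W}W&\leq&\frac\theta\ep(\partial_t+L_X)V+\frac{C\theta^2}{\ep^2}\int\big(|\partial V|^2\ell^2+\ell^4\big)e^{C\theta\ell/\ep}J(dz')\\
&\leq&\frac\theta\ep\big[(\partial_t+Y\cdot\partial)V+C\theta|\partial V|^2+C\ep\big]\leq C-\frac{\delta\theta V}{2\ep}.
\end{eqnarray}
For $X=F$ the second line follows by direct differentiation. The function $(C-\delta x/2)e^x$ is bounded above, so $(\partial_t+L_X)W\leq C$. Dynkin's formula gives
\begin{equation}\label{W}
\E\,W\big(\min(t,t_e),Z_{\min(t,t_e)}\big)\leq W(0,z_0)+Ct .
\end{equation}
We have $W\geq1$ everywhere and $W\geq e^{\delta/\ep}$ outside the tube. For $z_0=\bar z(0)$ it follows that
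\begin{equation}\label{exit}
{\rm Prob}(t_e\leq t)\leq Ct\,e^{-\delta/\ep}.
\end{equation}

Next we modify the coefficients of (\ref{LFz}) outside the tube so that all their derivatives are bounded on $\mathbb R^6$, and call the result $\tilde L$. Let $\tilde\vp(t',z)$ be the mean value of $\vp$ at time $t$ for the diffusion $\tilde L$ started from $z$ at time $t'$. It satisfies $(\partial_{t'}+\tilde L)\tilde\vp=0$ and $\|\tilde\vp\|_0\leq\|\vp\|_0$. The solution of a stochastic differential equation with such coefficients is smooth in the initial point. The moments of its derivatives are bounded on finite intervals in terms of the bounds on the derivatives of the coefficients \cite{Kun}. Hence $[\tilde\vp]\leq C[\vp]$, uniformly in $\ep$.

We apply Dynkin's formula to $\tilde\vp$ and the process $X$. In the tube $(\partial_{t'}+L_X)\tilde\vp=(L_X-L_F)\tilde\vp$, so by (\ref{J})
\begin{equation}\label{comp}
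\big|\langle\vp\rangle^X_t-\tilde\vp(0,z_0)\big|\leq C\ep^2\int_0^t[\tilde\vp(t')]\,dt'
+C\|\vp\|_0\big[te^{-\delta/\ep}+{\rm Prob}(t_e\leq t)\big].
\end{equation}
The number $\tilde\vp(0,z_0)$ is the same for the three equations. Together with (\ref{exit}) this proves the first result.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (A1) and (A2), and let $z_0$ range over a compact set from which the limiting motion exists up to the time $t_1$. Then, for $X=F,R$,}
\begin{equation}\label{T1}
\big|\langle\vp\rangle^B_t-\langle\vp\rangle^X_t\big|\leq C\ep^2t\,\|\vp\|,\qquad0\leq t\leq t_1 .
\end{equation}

A function that varies on the thermal scale $\sqrt\ep$ has $\|\vp\|=O(\ep^{-3/2})$. The theorem therefore also controls the shape of the distribution on that scale, with an error $O(\sqrt\ep)$.

\subsection{Long times}

Let the gas be in equilibrium and consider a well. By (\ref{stab}) and Lyapunov's theorem, a linear change of coordinates gives $y\cdot\partial Y(z_*)y\leq-2\lambda|y|^2$ for all $y\in\mathbb R^6$ and some $\lambda>0$. We cut off $Y_1$, $\Sigma$ and the nonlinear part of $Y$ between the radii $r_0$ and $2r_0$ about $z_*$. The derivative of the nonlinear part, after the cutoff, is $O(r_0)$. For small $r_0$ the modified field thus satisfies
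\begin{equation}\label{contr}
y\cdot\partial\tilde Y(z)\,y\leq-\lambda|y|^2\qquad\hbox{for all }z .
\end{equation}

Let $Z^{(j)}$ be the $j$-th derivative of the modified diffusion with respect to its initial point. It obeys a linear stochastic equation with drift matrix $\partial\tilde Y+O(\ep)$ and noise matrix $O(\sqrt\ep)$. The source terms are bounded by $CG_j$, where $G_1=0$, $G_2=|Z^{(1)}|^2$ and $G_3=|Z^{(1)}||Z^{(2)}|+|Z^{(1)}|^3$. It\^o's formula, (\ref{contr}) and Young's inequality give, for fixed even $n$,
\begin{equation}
\frac d{dt}\E|Z^{(j)}|^n\leq-\frac{3n\lambda}4\,\E|Z^{(j)}|^n+C\,\E\,G_j^n .
\end{equation}
We use this successively for $(j,n)=(1,8),(2,4),(3,2)$, together with H\"older's inequality, and obtain $(\E|Z^{(j)}|^n)^{1/n}\leq Ce^{-3\lambda t/4}$. By the chain rule, the semigroup $\tilde P_t$ of the modified diffusion satisfies
\begin{equation}\label{dec}
[\tilde P_t\vp]\leq Ce^{-3\lambda t/4}[\vp].
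\end{equation}

The inequalities (\ref{V}) now hold for all times with $\bar z=z_*$ and $\lambda_1=0$. If $|z_0-z_*|\leq r_0/2$, then (\ref{W}) gives ${\rm Prob}(t_e\leq t)\leq C(1+t)e^{-\delta/\ep}$. By (\ref{dec}) the integral in (\ref{comp}) is bounded by $C[\vp]$ for all $t$. Hence
\begin{equation}\label{loc}
\big|\langle\vp\rangle^X_t-\tilde P_t\vp(z_0)\big|\leq C\ep^2[\vp]+C(1+t)e^{-\delta/\ep}\|\vp\|_0 .
\end{equation}

Now let $z_0\in\K$. Small balls about $z_*$ are invariant under the limiting motion. By Section \ref{sec4} and compactness, there is therefore a time $t_1$ at which all limiting trajectories from $\K$ are within $r_0/4$ of $z_*$. By (\ref{exit}), $Z_{t_1}$ is within $r_0/2$ of $z_*$ except with exponentially small probability. The Markov property and (\ref{loc}) then give, with a smaller $\delta$,
\begin{equation}\label{mar}
\langle\vp\rangle^X_t=\langle\tilde P_{t-t_1}\vp\rangle^X_{t_1}+O(\ep^2\|\vp\|),\qquad t_1\leq t\leq e^{\delta/\ep}.
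\end{equation}
Since $\|\tilde P_{t-t_1}\vp\|\leq C\|\vp\|$, Theorem 1 applies to the right-hand side.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the gas be in equilibrium, and let $z_0$ belong to the set $\K$ of a well. There are $C,\delta>0$ such that, for $X=F,R$,}
\begin{equation}\label{T2}
\big|\langle\vp\rangle^B_t-\langle\vp\rangle^X_t\big|\leq C\ep^2\|\vp\|,\qquad0\leq t\leq e^{\delta/\ep}.
\end{equation}

\subsection{All times}

The exact equilibrium of the regularized equation removes the restriction on $t$ when the particle cannot escape. We call the field confining if $\mathbf x$ ranges over $\mathbb R^3$, $N\to\infty$ at infinity, and for some $\beta>0$
\begin{equation}\label{conf}
\int e^{-\beta H}(1+u^0)\sqrt{-g}\,d^3x\,d\varpi<\infty .
\end{equation}
Anti-de Sitter space-time is an example. Suppose that the whole set $\{N\leq H_1\}$ is a well, so that $\K=\{H\leq H_1\}$. Let the normalized initial distribution be bounded by $\ep^{-n}$ for some fixed $n$, and let it vanish for $H>H_0$, where $H_0<H_1$.

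For $X=B,R$ the solution is obtained by iterating a positive gain term. It therefore stays below any stationary solution that bounds it initially, and so
\begin{equation}\label{dom}
f\leq\ep^{-n}e^{(H_0-H)/\ep T_0}\qquad\hbox{for all }t\geq0 .
\end{equation}

No particles are lost. Between jumps a particle moves on a compact surface of constant $H$. The jump rate per unit proper time is at most $C/\ep$ for $X=R$. For $X=B$ it is at most $C\gamma^r/\ep$, by (A1) and because $E\leq2\gamma\,\mathcal U_\mu p^\mu$ and $T$ is bounded. By (\ref{conf}) and (\ref{dom}) the mean number of jumps in a finite time is thus finite.

The same two inequalities show that, at every time, the probability of being outside $\K$ is at most $Ce^{-\delta/\ep}$.

Let $t_2=1/\ep$. By (\ref{dec}) the derivatives of $\tilde P_{t_2-t_1}\vp$ are exponentially small. Equation (\ref{mar}) then gives
\begin{equation}
\langle\vp\rangle^X_{t_2}=\tilde P_{t_2-t_1}\vp(z_*)+O(\ep^2\|\vp\|)
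\end{equation}
for every initial state in $\K$. The first term on the right depends neither on this state nor on $X$. For $t>t_2$ we apply this formula to the state at the time $t-t_2$, which is in $\K$ except with exponentially small probability. For $t\leq t_2$ we use Theorem 2.

\medskip\noindent\textbf{Theorem 3.} \emph{In a confining field, with the well and the initial distribution specified above,}
\begin{equation}\label{T3}
\sup_{t\geq0}\big|\langle\vp\rangle^B_t-\langle\vp\rangle^R_t\big|\leq C\ep^2\|\vp\| .
\end{equation}

\subsection{Lower bounds}

Let the gas be in equilibrium. Consider any equation of the form (\ref{FP}) whose coefficients $\hat A^a$ and $\hat D^{ab}\geq0$ are smooth functions of $z$ and $\ep$, including at $\ep=0$. Denote its generator by $\hat L$, and fix an open set $\mathcal O$ of states with $w\neq0$.

Carrying (\ref{tay}) one order further gives $L_B-L_F=\ep^2M_B+O(\ep^3)$ on smooth functions. Here $M_B$ is a differential operator with smooth coefficients and principal part $(6u^0)^{-1}\int q_0^aq_0^bq_0^c\,d\nu\,\nabla_a\nabla_b\nabla_c$. With $n_\parallel=\mathbf n\cdot\hat{\mathbf w}$, the azimuthal average of $(\mathbf q_0\cdot\hat{\mathbf w})^3$ is
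\begin{equation}
p^3\Big[(1-\cos\chi)^3n_\parallel^3+\frac32(1-\cos\chi)\sin^2\chi\;n_\parallel(1-n_\parallel^2)\Big].
\end{equation}
This is odd in $n_\parallel$ and positive for $n_\parallel>0$, while $f_G$ is proportional to $e^{-\xi n_\parallel}$. Its integral with respect to $d\nu$ is therefore strictly negative, and $M_B$ is of third order at every point of $\mathcal O$.

Let $\ep^jM$ be the first term in the expansion of $L_B-\hat L$ that does not vanish identically on $\mathcal O$. Since $\hat L$ is of second order, $j\leq2$. If $f_E$ is a stationary solution of the equation, then $\hat A^a$ and $\hat D^{ab}$ satisfy (\ref{cond}), while $A_0^a$ and $D^{ab}$ do not. In that case $j\leq1$. Choose $z_0\in\mathcal O$ and a smooth $\vp$ of compact support with $M\vp(z_0)\neq0$.

The estimate (\ref{exit}) applies to $\hat L$ with its own limiting trajectory. For small $t$ both processes therefore stay in a fixed ball in $\mathcal O$, except with exponentially small probability. We take $\tilde L=L_F$ on this ball and subtract the two Dynkin formulas for $\tilde\vp$. Up to exponentially small terms, with the integrals stopped on leaving the ball,
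\begin{equation}
\langle\vp\rangle^B_t-\widehat{\langle\vp\rangle}_t
=\E\int_0^t(L_B-L_F)\tilde\vp\,dt'-\hat\E\int_0^t(\hat L-L_F)\tilde\vp\,dt' .
\end{equation}
Both operator differences are $O(\ep^j)$. The backward equation gives $\tilde\vp=\vp+O(t)$ together with its derivatives. By Dynkin's formula, the mean value of a smooth function at a time $t'\leq t$ differs from its value at $z_0$ by $O(t)$. Both estimates are uniform in $\ep$. Consequently
\begin{equation}
\langle\vp\rangle^B_t-\widehat{\langle\vp\rangle}_t=\ep^j\big[t\,M\vp(z_0)+O(t^2)\big]+O(\ep^{j+1}),
\end{equation}
and the bracket is bounded away from zero for a small fixed $t$.

\medskip\noindent\textbf{Theorem 4.} \emph{For every such equation and every $\mathcal O$ there are $z_0\in\mathcal O$, a smooth $\vp$, and $t,\delta>0$, all independent of $\ep$, for which the error in $\langle\vp\rangle_t$ is at least $\delta\ep^2$. If the Maxwell-J\"uttner distribution $f_E$ is a stationary solution of the equation, they can be chosen so that the error is at least $\delta\ep$.}

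\section{Conclusions}\label{sec6}

We have derived the Fokker-Planck equation for the Brownian motion from the Boltzmann equation in an arbitrary gravitational field. Its mean values have an error $O(\ep^2)$, which is the best order attainable by an equation of this type. For a gas in equilibrium the friction and diffusion coefficients are single integrals valid at every velocity. At given proper density and temperature, the friction per unit proper time does not depend on the gravitational potentials, and the friction per unit coordinate time of a slow particle contains only the redshift factor. Equation (\ref{PN}) thus replaces the post-Newtonian expressions of \cite{Kre}.

For a particle moving through the gas, every Fokker-Planck model with smooth coefficients and the exact Maxwell-J\"uttner equilibrium loses at least one order of accuracy. The regularized equation keeps the equilibrium, the H-theorem and the order $\ep^2$. Both of our equations remain accurate for exponentially long times in a gravitational well, and the regularized one for all times in a confining field.

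The metric and the gas were prescribed throughout, so the self-gravity of the Brownian particles and the Jeans instability discussed in \cite{Kre} are not covered. The constants in the bounds refer to a compact set of states and are not claimed to be uniform as the Lorentz factor tends to infinity.

\begin{thebibliography}{99}
\bibitem{Green} M. S. Green, J. Chem. Phys. \textbf{19}, 1036 (1951).
\bibitem{WCU} C. S. Wang-Chang and G. E. Uhlenbeck, in \emph{Studies in Statistical Mechanics}, edited by J. de Boer and G. E. Uhlenbeck (North-Holland, Amsterdam, 1970).
\bibitem{CAK} G. Chac\'on-Acosta and G. M. Kremer, Phys. Rev. E \textbf{76}, 021201 (2007), arXiv:0707.1932.
\bibitem{Kre} G. M. Kremer, \emph{Fokker-Planck equation for the Brownian motion in the post-Newtonian approximation}, arXiv:2507.11082.
\bibitem{DH} J. Dunkel and P. H\"anggi, Phys. Rep. \textbf{471}, 1 (2009).
\bibitem{Deb} F. Debbasch, J. Math. Phys. \textbf{45}, 2744 (2004).
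\bibitem{CWZ} Y. Cai, T. Wang and L. Zhao, \emph{Relativistic stochastic mechanics II: Reduced Fokker-Planck equation in curved spacetime}, arXiv:2307.07805.
\bibitem{Sve} B. Svetitsky, Phys. Rev. D \textbf{37}, 2484 (1988).
\bibitem{MT} G. D. Moore and D. Teaney, Phys. Rev. C \textbf{71}, 064904 (2005).
\bibitem{RSW} K. Rajagopal, B. Scheihing-Hitschfeld and U. A. Wiedemann, \emph{A universal equilibration condition for heavy quarks}, arXiv:2504.21139.
\bibitem{RSW2} K. Rajagopal, B. Scheihing-Hitschfeld and U. A. Wiedemann, \emph{Stochastic dynamics of heavy quarks in strongly coupled plasma}, arXiv:2606.02693.
\bibitem{DS} J. F. Du Plessis and B. Scheihing-Hitschfeld, arXiv:2604.21895 and arXiv:2610.03863.
\bibitem{MH} \emph{Non-Gaussian momentum transfer in heavy-quark Langevin dynamics: A Metropolis-Hastings approach}, arXiv:2612.41609.
\bibitem{HGTT} P. H\"anggi, H. Grabert, P. Talkner and H. Thomas, Phys. Rev. A \textbf{29}, 371 (1984).
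\bibitem{Ros} P. Rosenau, Phys. Rev. A \textbf{46}, R7371 (1992).
\bibitem{Tos} G. Toscani, \emph{A Rosenau-type approach to the approximation of the linear Fokker-Planck equation}, arXiv:1703.10909.
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence} (Wiley, New York, 1986).
\bibitem{Feng} Y. Feng, T. Gao, L. Li, J.-G. Liu and Y. Lu, \emph{Uniform-in-time weak error analysis for stochastic gradient descent algorithms via diffusion approximation}, arXiv:1902.00635.
\bibitem{Pro} A. Prodhomme, \emph{Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales}, arXiv:2010.06861.
\bibitem{CK} C. Cercignani and G. M. Kremer, \emph{The Relativistic Boltzmann Equation: Theory and Applications} (Birkh\"auser, Basel, 2002).
\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations} (Cambridge University Press, Cambridge, 1990).
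\end{thebibliography}

\end{document}
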